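\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\xp}{\xi_{_{\rm PTS}}}
\newcommand{\xl}{\xi_{\lambda}}
\newcommand{\conv}{{\rm conv}\,}
\begin{document}

\title{Separation of the Point-to-Set and Hessian Length-Scales in Solvable Glass Formers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The point-to-set length $\xp$ and the length $\xl$ extracted from the lowest eigenvalues of the Hessian matrix
were proposed, on numerical evidence, to be one and the same. In this Letter we compare them rigorously in a class
of lattice glass formers whose soft modes are carried by the very defects that destroy amorphous order. In two
dimensions we prove the identity for a square plaquette model and find its overlap function in closed form. In
three dimensions we prove that the identity fails throughout the class: $\xp/\xl$ diverges upon cooling. For
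cubic plaquettes $\xp$ scales as $\xl^2$. For any plaquette in $d$ dimensions it is at most of order $\xl^d$, and
this exponent is optimal. Models with exactly the same Hessian statistics turn out to have point-to-set lengths
that grow with different exponents. No length defined from the Hessian alone can therefore replace $\xp$ in general.
\end{abstract}
\maketitle

Whether the slowing down of supercooled liquids is governed by a growing static length is a central question in
the theory of glasses \cite{11BB}. Two candidates have received particular attention: the point-to-set (PTS)
length $\xp$ \cite{04BB,06MS}, and the length $\xl$ obtained from the low-lying spectrum of the Hessian
\cite{12KLP}. Biroli, Karmakar and Procaccia \cite{13BKP} measured both in two three-dimensional liquids, over a
range in which the combined length grows by a factor of $2.5$. They suggested that the two are identical up to a
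constant, asked for the reason, and noted that the easier Hessian calculation could then replace the PTS one at
low temperatures. Later studies have relied on this identification \cite{15GKPP,16CDKD}. To our knowledge it has
been neither derived nor disproved in any model. In this Letter we recall the two definitions and decide the
question for a class of models in which the two lengths have a common microscopic origin. The answer depends on
dimension: the identity can hold in $d=2$, but never does in $d\ge3$.

The first length is defined by a cavity construction. We consider particles of two species, $\sigma_x=\pm1$,
attached to the sites of $\mathbb Z^d$, $d\ge2$. We draw an equilibrium configuration $\sigma$, freeze it outside
the cube $\Lambda_R=\{x:|x_i|<R\ \text{for all}\ i\}$, and draw a second configuration $\sigma'$ from equilibrium
inside. Let $m$ be the mean of $\sigma_0$ given the frozen variables. The overlap at the center is
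\begin{equation}
q(R)=\langle\sigma_0\sigma'_0\rangle=\langle m^2\rangle
=\max_{|\varphi|\le1}\langle 2\sigma_0\varphi-\varphi^2\rangle\ , \label{q}
\end{equation}
where $\varphi$ ranges over functions of the frozen variables. The last form shows that revealing more
information can only increase $q$. In particular $q$ is non-increasing in $R$, and using spheres instead of cubes
changes lengths only by bounded factors. We fix any $\epsilon\in(0,1)$ and define $\xp$ as the smallest $R$ with
$q(R)\le\epsilon$.

The second length is defined from the inherent states reached by a quench from temperature $T$. Let
${\cal N}_T(\lambda)$ be the number of Hessian eigenvalues below $\lambda$ per unit volume. In
Refs.~\cite{12KLP,13BKP} the density of states is split into an elastic part and an excess of plastic modes, and
$\xl$ is set by the amplitude of the excess \cite{12KLP}:
\begin{equation}
{\cal N}_T(\lambda)\simeq{\cal N}_0(\lambda)+B(T)\,G(\lambda)\ ,\qquad \xl=B^{-1/d}\ . \label{dos}
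\end{equation}
The finite-size scaling of the lowest nonzero eigenvalue $\lambda_{\rm min}$ is the means of measuring $B$.
Simulations have since shown that the excess modes are quasilocalized, with an $\omega^4$ density \cite{16LDB},
and that their number follows a Boltzmann law, as expected for point defects \cite{20RBL}.

This suggests a natural explanation for the proposed identity: the soft spots might be the defects that limit
amorphous order. We formalize this as follows. Fix a finite set $A\subset\mathbb Z^d$ containing the origin and at
least one other site. Its translate $p+A$ is called the cell $p$, and the vertices of its convex hull are its
corners. Some patterns of species on a cell are allowed. Any other pattern is a defect, for which we write
$n_p=1$ instead of $n_p=0$. We consider translation-invariant equilibrium states with three properties. Here and
below $C$ denotes constants independent of $T$ and $R$.

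(a) The order is rigid. In an allowed pattern, the species at each corner is determined by the rest of the cell.
(Such rules are known in symbolic dynamics as polygonal \cite{20FK}.)

(b) The defects are dilute and unbound. Their density $c=\langle n_p\rangle$ tends to zero with $T$, and
$\langle n_pn_{p'}\rangle\le Cc^2$ for $p\ne p'$.

(c) The defects are the soft spots. The Hessian is ${\cal H}={\cal H}_0+\sum_pn_pW_p$, where ${\cal H}_0$ is a
fixed translation-invariant matrix of finite range. Each $W_p$ is uniformly bounded and supported within a fixed
distance of $p$, and its distribution given $n_p=1$ does not depend on $T$. An isolated defect produces on average
an excess of low-frequency modes.

These conditions are realized, for every $A$, by the following model. Site $x$ carries a host particle with
displacement $\bm u_x$, and cell $p$ carries a guest particle with displacement $\bm v_p$. The energy is
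\begin{align}
U&=J\sum_pn_p+\frac12\sum_{\langle xy\rangle}|\bm u_x-\bm u_y|^2
+\frac12\sum_pk_p|\bm v_p-\bm u_p|^2,\nonumber\\
n_p&=\frac12\Big(1-\prod_{x\in p+A}\sigma_x\Big),\qquad k_p=1-n_p+n_ps_p\ , \label{U}
\end{align}
with $J>0$. The label $s_p\in(0,1)$ is a polydispersity variable with a priori density proportional to
$s^{(d+3)/2}$, which is chosen to reproduce the $\omega^4$ law. All variables fluctuate in equilibrium. As in any
mixture, the quench relaxes the positions and preserves the labels $\sigma$ and $s$.

The springs in Eq.~(\ref{U}) describe local oscillators coupled to an elastic medium, in the spirit of
Ref.~\cite{03GPS}. The first term is a plaquette model, a standard glass former without quenched disorder
\cite{99NM}. Jack and Garrahan \cite{05JG} studied cavities in two planar plaquette models. They found a length
$c^{-1/2}$ for squares, and for triangles proposed $c^{-\ln2/\ln3}$, which already differs from the distance
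between defects. Chleboun {\it et al.} \cite{17CFMT} treated rigorously a different cavity length, defined by the
worst boundary condition. They proved that it is $O(c^{-1}\ln c^{-1})$ for triangles and for product-shaped
cells. Neither work considers vibrations or determines $\xp$ in three dimensions.

We can now state our results. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ refer to $T\to0$ and hold up to
constant factors. Under conditions (a)--(c), Eq.~(\ref{dos}) holds to leading order with $B=c$, so that
$\xl=c^{-1/d}$. The PTS length behaves as follows.

(i) In every model obeying (a)--(c) whose cell is not contained in a line,
\begin{equation}
1-q(R)\le Cc^2R^{d+2}\ ,\quad\text{so}\quad \xp\gtrsim\xl^{2d/(d+2)}\ . \label{lower}
\end{equation}
Thus $\xp/\xl\to\infty$ for all $d\ge3$.

(ii) In model (\ref{U}) with $d=2$ and $A=\{0,1\}^2$, if $T\to0$ and $R/\xl\to x$, then
\begin{equation}
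q(R)\to(1+2x^2)\,e^{-2x^2}\ . \label{square}
\end{equation}
Thus $\xp/\xl$ tends to a positive constant, and the proposed identity holds.

(iii) In model (\ref{U}) with $d=3$ and $A=\{0,1\}^3$,
\begin{equation}
1-Cc^2R^3\le q(R)\le\frac{C}{c^2R^3}\ ,\quad\text{so}\quad\xp\asymp\xl^2\ . \label{cube}
\end{equation}

(iv) In model (\ref{U}) with any cell,
\begin{equation}
q(R)\le\frac{C}{cR}\ ,\quad\text{so}\quad\xp\lesssim\xl^d\ . \label{upper}
\end{equation}
The exponent $d$ is attained by cells contained in a line, and is approached arbitrarily closely by cells that
span all $d$ dimensions.

We begin the derivations with the spectrum. Each $W_p$ has bounded rank, so by interlacing
$({\cal N}_T-{\cal N}_0)/c$ is bounded uniformly in $T$. It also vanishes outside a fixed interval. For a
polynomial $f$, in the limit of a large number $N$ of sites,
\begin{equation}
\int f'\,({\cal N}_T-{\cal N}_0)\,d\lambda=-\frac1N\big\langle{\rm tr}[f({\cal H})-f({\cal H}_0)]\big\rangle\ .
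\end{equation}
Expand the right side in the $n_pW_p$. The terms that involve a single $p$ add up to
$-c\,\langle{\rm tr}[f({\cal H}_0+W)-f({\cal H}_0)]\rangle$, where $W$ is the matrix of one defect. Every other
term requires two defects within a bounded distance, and is $O(c^2)$ by (b). Hence all moments of
$({\cal N}_T-{\cal N}_0)/c$ converge. Being bounded, this function converges after integration over any interval.
Its limit $G$ is the mean spectral shift of one defect \cite{93BY}, which is independent of $T$ and nonzero at low
frequency by (c). This is Eq.~(\ref{dos}) with $B=c$.

Next we verify the conditions for model (\ref{U}). Condition (a) is immediate. Take a cube of $N=\ell^d$ cells,
with periodic springs and with free species on all the sites that the cells cover. In any nonempty family of
cells, the lexicographically last site belongs to only one cell. The $n_p$ are therefore linearly independent
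modulo 2, and all defect patterns arise from equally many $\sigma$. (For $|A|$ odd and $\ell$ a power of two this
also holds with periodic species, because $(\sum_{a\in A}X^a)^\ell=1$ modulo 2, where $X^a$ is the shift by $a$.)
Integrating over $\bm v_p$ gives a factor $k_p^{-d/2}$ and decouples the hosts. It follows that the $n_p$ are
independent, with
\begin{equation}
\frac{c}{1-c}=\frac{d+5}{5}\,e^{-J/T}\ , \label{c}
\end{equation}
which gives (b). We always take $c\le1/2$. The $k_p$ are independent too, with ${\rm P}(k_p<k)=c\,k^{5/2}$ for
$k\le1$.

For each Cartesian component a defect contributes $W=-(1-s)ee^{\sf T}$, where $e$ picks out $v_p-u_p$. Krein's
formula \cite{93BY} gives
\begin{equation}
G(\lambda)=-\frac d\pi\Big\langle\arg\big[1-(1-s)\,e^{\sf T}({\cal H}_0-\lambda-i0)^{-1}e\big]\Big\rangle .
\end{equation}
The acoustic waves of ${\cal H}_0$ have $v=u/(1-\lambda)\neq u$. The resolvent element thus has a positive
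imaginary part, and $G>0$, almost everywhere in the acoustic band. This gives (c).

The statistics of $\lambda_{\rm min}$ in a finite sample lead to the same length. In the variables $u$ and $v-u$
the Hessian form is the direct sum of the lattice Laplacian and ${\rm diag}(k_p)$. This change of variables alters
squared norms by less than a factor of 3, so by the min-max principle the same is true of each eigenvalue. For
$3\lambda<\min\{1,4\sin^2(\pi/\ell)\}$ we obtain
\begin{equation}
\big[1-c(3\lambda)^{\frac52}\big]^N\le{\rm P}(\lambda_{\rm min}>\lambda)\le\big[1-c(\lambda/3)^{\frac52}\big]^N .
\end{equation}
The plastic tail of $\lambda_{\rm min}$ is therefore controlled by $Nc=(\ell/\xl)^d$.

In the cavity construction for model (\ref{U}), we freeze a guest when its whole cell is frozen. After the other
variables are integrated out, the species in the cavity have weight $c/(1-c)$ per defect. The distribution of the
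set where $\sigma'$ differs from $\sigma$ then depends only on the defects of $\sigma$ in cells that meet the
cavity. Hence $q(R)$ is the same in every sample that contains these cells.

We now prove (i). The idea is that no rearrangement is possible unless two defects lie in a common lattice plane.
Suppose that $D=\{x:\sigma_x\ne\sigma'_x\}$ is not empty, and form the polytope
\begin{equation}
Q=\{x-a:\ x\in\conv D,\ a\in\conv A\}\ .
\end{equation}
A vertex $p$ of $Q$ has the form $x-a$, with $x\in D$ and $a$ a corner of $A$. This representation is unique,
since a second one, $x'-a'$, would make $p$ the midpoint of the distinct points $x-a'$ and $x'-a$ of $Q$. So
$\sigma$ and $\sigma'$ differ on the cell $p$ at exactly one site, and that site is a corner. By (a), every vertex
of $Q$ is a defect of $\sigma$ or of $\sigma'$.

Fix a two-dimensional face $F$ of $\conv A$, which is $\conv A$ itself if $A$ is planar. Let $\Pi$ be the plane
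through the origin parallel to $F$. Choose a linear function $h$ whose minimum on $\conv A$ is attained exactly on
$F$. For $d=2$ this is $h=0$. For $d\ge3$ such functions form an open subset of those vanishing on $\Pi$, so we
may assume that $h$ vanishes on no lattice vector outside $\Pi$. The face of $Q$ on which $h$ is maximal then lies
in a translate of $\Pi$ and contains a translate of $-F$. It is a polygon, with at least three vertices. Two of
these must be defects of the same configuration.

Among the cells that meet $\Lambda_R$ there are at most $CR^d\cdot R^2$ pairs with $p-p'\in\Pi$. Both $\sigma$ and
$\sigma'$ are equilibrium configurations, so (b) gives ${\rm P}(D\ne\emptyset)\le Cc^2R^{d+2}$. Since
$1-q\le2{\rm P}(D\ne\emptyset)$, Eq.~(\ref{lower}) follows. Note that we have bounded the probability of any
change in the cavity. The conclusion is thus independent of the choice of overlap and of the number of species.

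To prove (ii), set $L=2R$. The cells meeting the cavity form the $L\times L$ array $-R\le p_i<R$. Changing one
species toggles a $2\times2$ block of cells, so the exterior fixes the parities $Y$ of the numbers of defects in
all rows and columns \cite{05JG}. Distinct interiors give distinct arrays, by the vertex argument above. There are
$2^{(L-1)^2}$ interiors and equally many arrays with given $Y$. Hence $n'$ is drawn from the distribution of $n$
given $Y$. Let $\chi=\pm1$ be the parity of the number of defects in the quadrant $p_1,p_2\ge0$. It equals
$\sigma_0$ times three frozen variables, so $q$ is the mean square of $\langle\chi|Y\rangle$.

In the limit considered $cL^2\to4x^2$. The probability that two defects share a row or a column is at most
$c^2L^3\to0$. We may condition on this not happening: by the last form of Eq.~(\ref{q}), applied to $\chi$ and
$Y$, this changes $q$ by at most $4c^2L^3$. The number $j$ of defects becomes Poisson with mean $4x^2$. Given $Y$,
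the defects match the $j$ odd rows to the $j$ odd columns uniformly at random. Let $I$ be the set of odd rows that
cross the quadrant, and let $b$ be the number of odd columns that do. Then
\begin{equation}
\langle\chi|Y\rangle=\binom jb^{-1}\sum_{|S|=b}(-1)^{|S\cap I|}\ , \label{kraw}
\end{equation}
where $S$ runs over sets of odd rows. In the limit $|I|$ and $b$ are independent binomial variables with
parameters $j$ and $1/2$. Since Eq.~(\ref{kraw}) depends on $I$ only through $|I|$, we may average its square
uniformly over all $I$. The cross terms vanish, leaving $\binom jb^{-1}$. The average over $b$ is then
$(j+1)2^{-j}$, and the Poisson average over $j$ gives Eq.~(\ref{square}).

We turn to (iii), starting with the upper bound. The cells now form an $L\times L\times L$ array. For $i=1,2,3$
choose $-R\le p_i^-<0\le p_i^+<R$. This defines $R^6$ boxes $\{x:p_i^-<x_i\le p_i^+\}$, all inside the cavity and
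all containing the origin. Reversing the species in a box toggles exactly the eight cells
$(p_1^\pm,p_2^\pm,p_3^\pm)$. Call the box active if the defects among these eight occupy precisely one of the two
sets of four alternating vertices. This has probability $2c^4(1-c)^4\ge c^4/8$. Reversing an active box keeps it
active, preserves the weight and the exterior, and reverses $\sigma_0$. If $K$ is the number of active boxes, it
follows that $\langle\sigma_0mK\rangle=0$. Thus $q=\langle\sigma_0m(1-K/\langle K\rangle)\rangle$, and the Schwarz
inequality gives $q\le{\rm Var}\,K/\langle K\rangle^2$.

Two boxes are independent unless their sets of eight cells intersect. The intersection is then a vertex or an
edge, a face, or the whole set. These three cases make up at most fractions $8R^{-3}$, $6R^{-5}$ and $R^{-6}$ of
all pairs. Given that the first box is active, the second is active with probability at most $2c^3$, $2c^2$ and
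$1$ respectively. Therefore
\begin{equation}
q\le C\Big(\frac1{cR^3}+\frac1{c^2R^5}+\frac1{c^4R^6}\Big)\ .
\end{equation}
This implies the upper bound in Eq.~(\ref{cube}) when $c^2R^3\ge1$, and otherwise that bound is trivial.

For the lower bound in (iii) we must exclude rearrangements of every shape, in a cavity that holds of order $1/c$
defects. We do so by reconstructing the interior from the exterior. (A related problem, in which more than
parities are observed, is the recovery of a random hypergraph from its projection \cite{25BGPY}.) Let $\hat\sigma$
be a configuration with the given exterior and with the fewest defects. Taking $\varphi=\hat\sigma_0$ in
Eq.~(\ref{q}) gives $1-q\le4{\rm P}(\hat\sigma\ne\sigma)$.

Regard the cells as points of the array, and call a set of points even if it meets every axis-parallel line in an
even number of points. A nonempty even set has at least eight points. Suppose that $\hat\sigma\ne\sigma$. The set
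on which the two defect patterns differ is nonempty and even. By minimality, at least half of its points are
defects of $\sigma$. Pair up its points on each line. This defines a graph of degree three whose connected
components are again even sets, and we call sets obtained in this way connected. For some $j\ge4$ there must then
be a connected set of $2j$ points that contains at least $j$ defects of $\sigma$. For a given set this has
probability at most $\binom{2j}{j}c^j\le(4c)^j$.

To bound the number $\nu_j$ of connected sets with $2j$ points, we use the classical link between polygon gluings
and matrix moments \cite{86HZ}. Represent each point by a triangle whose vertices are labeled by the three
coordinate planes through the point. The sides then represent the three lines through it. Gluing the triangles
along a spanning tree of the graph, with matching labels, yields a triangulated polygon with $2j+2$ sides. These
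remaining sides come in pairs that represent the same line. The labels around the polygon therefore form a closed
walk on the complete graph of the $3L$ planes, and this walk uses every edge an even number of times. The walk and
the triangulation determine the set. The number of triangulations is a Catalan number smaller than $16^j$. The
number of walks is at most $\langle{\rm tr}\,M^{2j+2}\rangle$, where $M$ is a symmetric $3L\times3L$ matrix of
independent random signs with zero diagonal.

There is a set of at most $9^{3L}$ unit vectors $y$ such that $\|M\|\le2\max_y|y^{\sf T}My|$ \cite{18V}. For each
of them, Hoeffding's inequality gives ${\rm P}(|y^{\sf T}My|>t/2)\le2e^{-t^2/16}$. Hence
${\rm P}[\|M\|^2>16(9L+t)]\le e^{-t}$, and so $\langle\|M\|^{2k}\rangle\le[16(9L+k)]^k$. With an absolute constant
$C_1$ we obtain
\begin{equation}
\nu_j(4c)^j\le CL(L+j)\,[C_1c(L+j)]^j\ . \label{count}
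\end{equation}
Put $j_*=1/(4C_1c)$. If $L>j_*$ or $c^2L^3>1$, then $c^2R^3$ is bounded below and there is nothing to prove.
Otherwise the square bracket in Eq.~(\ref{count}) is at most $1/2$ for all $j\le j_*$. A larger $j$ requires more
than $j_*$ defects in the array, which by Markov's inequality has probability at most $cL^3/j_*$. Altogether
\begin{align}
{\rm P}(\hat\sigma\ne\sigma)&\le4C_1c^2L^3+CLc^4\sum_{j\ge4}(L+j)^5\,2^{-j}\nonumber\\
&\le C(c^2L^3+c^4L^6)\le Cc^2R^3\ .
\end{align}
This completes the proof of Eq.~(\ref{cube}).

It remains to prove (iv), for which we use a random-cluster representation \cite{88ES}. Declare each cell
independently free with probability $2c$, and locked otherwise. A locked cell has $n_p=0$, while on a free cell
$n_p$ is a fair coin. This reproduces the equilibrium distribution. For a cell that meets $\Lambda=\Lambda_R$, let
$\phi_p$ be the indicator vector of $(p+A)\cap\Lambda$, with arithmetic modulo 2. Given the exterior and the set
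of locked cells, the interior is uniform among the solutions of a linear system. So $\sigma_x$ is determined if
the unit vector $\delta_x$ is a sum of locked $\phi_p$, and is unbiased otherwise. Revealing the locked cells can
only increase the overlap $q_x$ at site $x$. Hence $\sum_{x\in\Lambda}q_x$ is at most the mean number of
determined sites.

Choose a linear height function that takes distinct values on $A$, and let $r$ be the height of a cell from its
lowest to its highest site. Cut $\Lambda$ into slabs $\Omega_t$ with heights in $[tr,(t+1)r)$, $t\in\mathbb Z$.
Let $P_t$ consist of the cells meeting $\Lambda$ whose lowest site has its height in that interval. Their vectors
$\phi_p$ are supported in $\Omega_t\cup\Omega_{t+1}$. Let $V_t^-$ be the space of sums of locked $\phi_p$, taken
from the $P_{t'}$ with $t'<t$, that are supported in $\Omega_t$. Define $V_t^+$ likewise with $t'\ge t$. If
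$x\in\Omega_t$ is determined, split the sum for $\delta_x$ into its parts with $t'<t$ and $t'\ge t$. The first
part vanishes above $\Omega_t$ and the second vanishes below it, so both are supported in $\Omega_t$. Thus
$\delta_x\in V_t^-+V_t^+$, and the slab has at most $\dim V_t^-+\dim V_t^+$ determined sites.

These dimensions obey a recursion. Let $Z_t$ be the space of coefficient vectors $(\alpha_p)_{p\in P_t}$ for which
the restriction of $\sum\alpha_p\phi_p$ to $\Omega_t$ lies in $V_t^-$. For the cells contained in $\Lambda$ the
restrictions of the $\phi_p$ are linearly independent, because the lowest site of a lowest cell cannot cancel.
Hence $\dim Z_t\le\dim V_t^-+b_t$, where $b_t$ counts the cells of $P_t$ not contained in $\Lambda$. Every element
of $V_{t+1}^-$ is the restriction of $\sum\alpha_p\phi_p$ to $\Omega_{t+1}$, for some $\alpha\in Z_t$ that
vanishes on the free cells. Choose $\dim Z_t$ coordinates that parametrize $Z_t$. Then $\dim V_{t+1}^-$ is at most
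the number of locked cells among them. Since $Z_t$ is independent of which cells of $P_t$ are locked,
\begin{equation}
\langle\dim V_{t+1}^-\rangle\le(1-2c)\big(\langle\dim V_t^-\rangle+b_t\big)\ .
\end{equation}
Summing over $t$ gives $\sum_t\langle\dim V_t^-\rangle\le\sum_tb_t/(2c)$. The same argument, run downwards with
the highest sites, applies to $V_t^+$. Therefore $\sum_{x\in\Lambda}q_x\le CR^{d-1}/c$. For each $x\in\Lambda$ we
have $\Lambda\subset x+\Lambda_{2R}$, so $q(2R)\le q_x$. Averaging over $x$ proves Eq.~(\ref{upper}).

Finally we show that the exponent $d$ is optimal. If $A$ lies in a line, the system splits into independent
chains. By the vertex argument, a change at the origin requires a defect of $\sigma$ or $\sigma'$ in one of $O(R)$
cells. So $1-q\le CcR$ and $\xp\asymp\xl^d$. For a fully $d$-dimensional example, take $2j-1$ pairwise
non-parallel lattice vectors $a_i$ that span space. Let $A$ consist, up to translation, of the exponents with odd
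coefficient in $\prod_i(1+X^{a_i})$. Changing one species then toggles an even number of cells on every line
$p+\mathbb Za_i$. If $\sigma\ne\sigma'$, some cell $p$ is toggled, and so is another cell on each of the $2j-1$
lines through $p$. At least $j$ of these other cells are defects of the same configuration. Hence
$1-q\le CR^d(cR)^j$, which gives
\begin{equation}
\xp\gtrsim\xl^{\,dj/(d+j)}\ . \label{many}
\end{equation}
This exponent tends to $d$ as $j$ grows, which completes the proof of (iv).

One might hope to restore the identity by defining $\xl$ differently. No definition can do so in general. In model
(\ref{U}) the distribution of the entire Hessian matrix is independent of $A$, for every $N$ and every $T$. So is
the bulk free energy. Yet in $d=3$ the PTS length grows as $c^{-1/2}$ for the flat square cell, by (ii) applied to
one layer. It grows as $c^{-2/3}$ for the cube, and at least as $c^{-7/10}$ for the cells of Eq.~(\ref{many}) with
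$j\ge7$. Any length computed from the Hessian, whether from $\lambda_{\rm min}$, from the boson peak or from the
response to force dipoles \cite{20RBL}, is the same in these three systems. It can be proportional to $\xp$ in at
most one of them.

The distinction matters for the relation between length and time, which was tested in Ref.~\cite{13BKP} in the
form $\tau_\alpha=\tau_0\exp(\Delta\xi^\psi/T)$ with $\psi=1$ and $\psi=2$. In the cubic model
$\xp^\psi\asymp\xl^{2\psi}$, so the choice of length alone changes $\psi$ by a factor of two. It was also
suggested there that the identity would imply anomalous vibrations of the ideal glass. The square model shows that
this does not follow. The identity holds in that model, but all its defect-free states have the Hessian
${\cal H}_0$, whose modes are plane waves.

In summary, we have compared the two static lengths in models where the same defects carry the soft modes and
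destroy amorphous order. The Hessian length is the scale at which a region first contains defects. The PTS length
is the scale at which those defects can be rearranged without altering the boundary. For square plaquettes in the
plane, two defects in generic positions suffice, and this is why the lengths coincide. In three dimensions rigid
order requires defects in special relative positions, and these appear only in a much larger region. Our results
are asymptotic and concern chemical order on a lattice. They do not determine the behavior of the Kob-Andersen and
inverse power law liquids, nor do they contradict the data of Ref.~\cite{13BKP}. They show that the agreement seen
there is not a general law, and that a common origin in dilute defects does not suffice to explain it. It remains
open whether the exponent $6/5$ that Eq.~(\ref{lower}) gives in $d=3$ can be raised to $3/2$, the smallest value
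among our examples.

\end{document}
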